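\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\Oh}{\mathcal O}

\begin{document}

\title{Induced disjoint paths in (theta, wheel)-free graphs:\\ a proof without 2-joins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A theta consists of two non-adjacent vertices joined by three paths,
  any two of which induce a cycle. A wheel consists of a chordless
  cycle on four or more vertices and one more vertex with at least
  three neighbors on it. Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c
  solved $k$-\textsc{Induced Disjoint Paths} in time $\Oh(n^{2k+6})$
  for graphs with no induced theta or wheel, by means of their
  decomposition theorem for these graphs. We give a short proof that
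  does not use that theorem. We show directly that if such a graph has
  no clique cutset, then no two non-adjacent vertices are joined by
  three internally disjoint paths in its vertex--clique incidence
  graph. The resulting algorithm runs in time $\Oh(n^{2k+5})$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $n$ is the number of vertices of the
input graph. To \emph{contain} a graph means to contain it as an induced
subgraph. A chordless cycle on four or more vertices is a \emph{hole}.
Three internally disjoint paths with the same two ends form a
\emph{theta} if any two of them induce a hole. A hole together with a
further vertex that has three or more neighbors on it is a
\emph{wheel}. Following~\cite{p4}, we write $\mathcal C$ for the class
of graphs that contain neither a theta nor a wheel, and $\mathcal D$ for
the class of graphs in $\mathcal C$ with no clique cutset. We study the
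following problem, for a fixed integer $k$.

\vspace{2ex}
\noindent $k$-\textsc{Induced Disjoint Paths}\\
{\bf Instance:} A graph $G$ and pairs $(s_1,t_1),\dots,(s_k,t_k)$ of
vertices, called \emph{terminals}.\\
{\bf Question:} Are there pairwise disjoint paths $P_1,\dots,P_k$, where
$P_i$ has ends $s_i$ and $t_i$, such that no edge of $G$ joins two of
these paths?
\vspace{2ex}

The problem is NP-complete already for $k=2$~\cite{bienstock}, and it
remains so in string graphs~\cite{abpt}. It can be solved in polynomial
time in planar graphs~\cite{kk} and in claw-free
graphs~\cite{fklp,gpl}. Its complexity in theta-free graphs is listed as
open in~\cite{abpt}. The main theorem of Radovanovi\'c, Trotignon and
Vu\v{s}kovi\'c in~\cite{p4} is an $\Oh(n^{2k+6})$-time algorithm on
$\mathcal C$, obtained from an $\Oh(n^6)$-time algorithm on
$\mathcal D$.

Their proof, the only one that we know of, starts from the decomposition
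theorem of~\cite{p2}: every graph in $\mathcal D$ is a line graph or a
so-called P-graph, or has a 2-join. It then uses the theory of
consistent and extreme 2-joins~\cite{p1,p3,tv}, and analyzes nineteen
ways in which a solution can meet a 2-join.

We prove the same theorem, with both exponents lowered by one, and use
none of these tools. The only structure we need is the following
(Theorem~\ref{t:frame}), and we prove it from the definitions.
\begin{quote}\it
  Let $G\in\mathcal D$, and let $B$ be the incidence graph of the
  vertices and maximal cliques of $G$. Then no two non-adjacent vertices
  of $G$ are joined by three internally disjoint paths of $B$.
\end{quote}
It follows that the vertices of $G$ in a 3-connected component of $B$
form a clique. A solution uses at most two of them, and once these are
guessed, what remains is a non-induced routing problem. We quote only
three classical algorithms on arbitrary graphs: those of
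Tarjan~\cite{tarjan}, Hopcroft and Tarjan~\cite{ht}, and Robertson and
Seymour~\cite{rs}.

Several ideas come from earlier work. The statement above was suggested
by the structure found in~\cite{p1,p2}, whose 2-joins appear in $B$ as
cutsets of size two. Rerouting the three paths of a pyramid is in the
spirit of the work on three-in-a-tree~\cite{cs,llt}. The reduction
to~\cite{rs} extends the known one for line graphs~\cite{fklp,gpl}.
Guessing how a solution passes through a special clique, and the
reduction from $\mathcal C$ to $\mathcal D$, are taken from~\cite{p4}.
We do not revisit the separate results of~\cite{p4} on induced cycles
and NP-completeness.

\subsection*{Outline of the paper}

Section~\ref{s:structure} proves the structural statement.
Section~\ref{s:paths} reduces the problem from $\mathcal C$ to
$\mathcal D$, solves it on $\mathcal D$, and concludes with the main
result, Theorem~\ref{t:main}.

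\subsection*{Terminology and notation}

We write $N(v)$ for the set of neighbors of $v$, $N[v]$ for
$N(v)\cup\{v\}$, and $N(X)$ for the set of vertices outside $X$ with a
neighbor in $X$. Two disjoint sets are \emph{complete} to each other if
all edges between them are present, and \emph{anticomplete} if none is.
The subpath of a path $P$ between $x$ and $y$ is $xPy$. We often
identify a path with its vertex set.

A \emph{clique cutset} of $G$ is a clique $K$, possibly empty, such that
$G\sm K$ is disconnected. A \emph{split} for it is a partition $(L,K,R)$
of $V(G)$ with $L$ and $R$ nonempty and anticomplete. A \emph{diamond}
is $K_4$ minus an edge. A \emph{pyramid} consists of a triangle, a
vertex called the \emph{apex}, and three paths from the apex to the
three vertices of the triangle, disjoint except at the apex, with no
other edges. Here each of the paths has length at least two. Any two
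vertices of a pyramid lie on a common hole.

\section{Structure of (theta, wheel)-free graphs}\label{s:structure}

Throughout this section $G$ is a graph in $\mathcal D$.

\subsection*{Holes, diamonds and pyramids}

We begin with four elementary facts. The first two, and the last step in
the proof of the fourth, come from~\cite[Section~3]{p1}. The third is a
standard argument (compare~\cite[Section~3]{achs}). We include all the
proofs.

\begin{lemma}\label{l:hole}
  If $H$ is a hole and $v\notin H$, then the neighbors of $v$ on $H$
  form a clique.
\end{lemma}

\begin{proof}
  Three neighbors give a wheel, and exactly two non-adjacent ones give a
  theta.
\end{proof}

\begin{lemma}\label{l:diamond}
  $G$ contains no diamond.
\end{lemma}

\begin{proof}
  Otherwise some clique $K$ with $|K|\geq 2$ is complete to two
  non-adjacent vertices $a,b$. Choose $K$ maximal with this property.
  Since $G\sm K$ is connected, we can then choose $a$, $b$ and a path
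  $P=ac\dots b$ of $G\sm K$ with $P$ as short as possible. If $c$ were
  complete to $K$, it would be adjacent to $b$, and $K\cup\{c\}$ would
  contradict the choice of $K$. So $c$ is not complete to $K$. Choose
  $y\in K$ whose first neighbor $d$ on $cPb$ is as far from $c$ as
  possible. Then $yaPdy$ is a hole, and any other vertex of $K$ has
  three neighbors on it, a contradiction.
\end{proof}

We use Lemma~\ref{l:diamond} in the following form.
\begin{equation}\tag{$*$}\label{e:one}
  \text{\it A vertex outside a maximal clique has at most one neighbor in it.}
\end{equation}
In particular every edge $xy$ lies in a unique maximal clique, denoted
by $K(xy)$. Two neighbors $x,y$ of a vertex $v$ are adjacent if and only
if $K(vx)=K(vy)$.

\begin{lemma}\label{l:pyramid}
  Let $a_1,a_2,a_3$ be pairwise non-adjacent neighbors of $v$, and let
  $S\subseteq V(G)\sm N[v]$ be a connected set in which each $a_i$ has a
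  neighbor. Then $G[S\cup\{v,a_1,a_2,a_3\}]$ contains a pyramid with
  apex $v$ whose triangle is in $S$.
\end{lemma}

\begin{proof}
  Let $P$ be a chordless path from $a_1$ to $a_2$ with interior in $S$.
  It forms a hole with $v$, so $a_3$ has no neighbor on $P$ by
  Lemma~\ref{l:hole}. Let $R$ be a shortest path of $G[S\cup\{a_3\}]$
  from $a_3$ to a vertex $r$ with a neighbor in the interior of $P$.

  Suppose that some vertex of $R$ is adjacent to $a_1$ or $a_2$. Let $w$
  be the first one, say adjacent to $a_1$. A chordless path from $a_3$
  to $a_2$ in $G[R\cup P]\sm a_1$ passes through $w$ and forms a hole
  with $v$. On this hole $a_1$ has the non-adjacent neighbors $v$ and
  $w$, contrary to Lemma~\ref{l:hole}. So $R$ is anticomplete to
  $\{a_1,a_2\}$. By Lemma~\ref{l:hole}, $r$ has either one neighbor or
  two adjacent neighbors on $P$. Hence $P\cup R\cup\{v\}$ induces a
  theta, which is impossible, or the required pyramid.
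\end{proof}

\begin{lemma}\label{l:square}
  If $v$ has three pairwise non-adjacent neighbors and $u\notin N[v]$,
  then $u$ and $v$ have at most one common neighbor.
\end{lemma}

\begin{proof}
  Suppose that $a_1,a_2$ are two common neighbors. They are non-adjacent
  by Lemma~\ref{l:diamond}, and $v$ has a neighbor $a_3$ outside
  $K(va_1)\cup K(va_2)$. No chordless path $R$ from $a_3$ to $u$ meets
  $N[v]$ only in $a_3$, since Lemma~\ref{l:pyramid} would give a
  triangle in $R\sm a_3$. So some set $X\subseteq N(v)\sm\{a_3\}$
  separates $a_3$ from $u$ in $G\sm v$. Choose $X$ minimal. As
  $X\cup\{v\}$ is not a clique cutset, $X$ has two non-adjacent
  vertices. By minimality, both have neighbors in the components of
  $a_3$ and of $u$ in $G\sm(X\cup\{v\})$. They therefore lie on a hole
  of $G\sm v$, contrary to Lemma~\ref{l:hole}.
\end{proof}

\subsection*{The incidence graph}

Let $B$ be the bipartite graph whose \emph{nodes} are the vertices and
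the maximal cliques of $G$, with an edge $xK$ whenever $x\in K$. The
words \emph{vertex}, \emph{adjacent} and \emph{neighbor} will continue
to refer to $G$. By~\eqref{e:one}, $B$ has no cycle of length 4 or~6. A
path of $B$ between two vertices becomes a path of $G$ when its cliques
are omitted. A chordless path of $G$ becomes a path of $B$ when the
cliques of its edges are inserted. In both cases we give the two paths
the same name.

A \emph{frame} is a subgraph $\Theta$ of $B$ formed by three internally
disjoint paths $P_1,P_2,P_3$ between two non-adjacent vertices, its
\emph{ends}. Our aim is the following.

\begin{theorem}\label{t:frame}
  If $G\in\mathcal D$, then $B$ has no frame.
\end{theorem}

Clique cutsets must be excluded here. Indeed, take a pyramid, and join
two vertices of its triangle by a new path of length three (an
\emph{ear}). The resulting graph is diamond-free and in $\mathcal C$,
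and its incidence graph has a frame. The proof follows this example. We
find an ear in a minimal frame, and then use the absence of clique
cutsets to remove it.

\subsection*{Minimal frames}

Let $\Theta$ be a frame with ends $u,v$, and let $V_\Theta$ be the set
of vertices of $G$ on it. The end $v$ is \emph{clean} if it has exactly
three neighbors in $V_\Theta$. The frame is \emph{$v$-minimal} if no
frame $\Theta'$ with $v$ as an end has $V_{\Theta'}\subsetneq V_\Theta$.
A \emph{link} is a path $xL$ or $xLy$ of $B$, where $L$ is a clique,
that has both ends in $\Theta$ but no edge or interior node in $\Theta$.

\begin{lemma}\label{l:minimal}
  Let $\Theta$ be a $v$-minimal frame with ends $u,v$.
  \begin{itemize}
  \item[(i)] No link has both ends on the same path $P_i$. In
    particular, no link ends at $u$ or $v$.
  \item[(ii)] Let $p,q\in V_\Theta$ be adjacent, and let $L=K(pq)$. If
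    $pL$ is not an edge of $\Theta$, then $p\in N[v]$ or $q\in N[u]$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (i) The subpath of $P_i$ between the ends of such a link has length at
  least~6. Replacing it by the link contradicts minimality.

  (ii) Let $z=L$ if $L$ is on $\Theta$, and $z=q$ otherwise. There is a
  link from $p$ to $z$, so by~(i) we may assume that $p$ is interior to
  $P_1$ and $z$ is interior to $P_2$. Suppose that $p\notin N[v]$. Then
  $pP_1v$, $pP_1uP_3v$, and the link followed by $zP_2v$ form a frame
  with ends $p,v$. By minimality there is no vertex in the interior of
  $uP_2z$. Hence $q\in N[u]$.
\end{proof}

Let $\Theta$ be as in Lemma~\ref{l:minimal}. By~(i), a maximal clique
that contains $u$ and another vertex of $V_\Theta$ is the node following
$u$ on some $P_i$. We call such a clique a \emph{hub at $u$} if it
contains at least three vertices of $V_\Theta$. Thus $u$ is clean if and
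only if there is no hub at $u$.

With a hub $K$ at $u$ we use the following notation. Number the paths so
that $K$ is on $P_3$. Let $b_i$ be the vertex of $K$ closest to $v$
along $P_i$, and put
\[
  Q_i=vP_ib_i\quad(i=1,2,3),\qquad F=b_1P_1uP_2b_2 .
\]
Let $T$ be the set of vertices of $Q_1\cup Q_2\cup Q_3$ that are not in
$K$. By~(i), $u$ and $b_3$ are the only vertices of $K$ on $P_3$. So
$P_1\cup P_2$ has a vertex of $K$ other than $u$, and $b_1\neq b_2$.

Suppose that $x\in K$ is on $P_1\cup P_2$ and is not adjacent to $v$.
Replacing the edge $uK$ by $xK$ gives a frame with ends $x,v$ and the
same vertices as $\Theta$. We call this \emph{moving $u$ to $x$}.

\begin{lemma}\label{l:hub}
  With this notation, if neither $b_1$ nor $b_2$ is adjacent to $v$,
  then no interior vertex of $F$ has a neighbor in $T$.
\end{lemma}

\begin{proof}
  Suppose that an interior vertex $p$ of $F$ is adjacent to $q\in T$.
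  The clique $L=K(pq)$ is not $K$, so it is on $F$, on some $Q_j$, or
  outside $\Theta$. Accordingly $Lq$, $pL$ or $pLq$ is a link from an
  interior node $y$ of $F$ to a node $z\neq b_j$ of some $Q_j$. Write
  $\{1,2,3\}=\{h,i,j\}$ with $i\neq 3$. Take the paths $Q_i$ and
  $b_iKb_hQ_hv$, and the path made of $b_iFy$, the link and $zQ_jv$.
  They form a frame with ends $b_i,v$ that avoids $b_j$, contrary to
  minimality.
\end{proof}

\subsection*{Removing an ear}

In the next lemma the paths need not come from a minimal frame.

\begin{lemma}\label{l:ear}
  Let $K$ be a maximal clique. Let $Q_1,Q_2,Q_3$ be paths of $B$ from a
  vertex $v\notin K$ to vertices $b_1,b_2,b_3\in K$, disjoint except at
  $v$, and with no other vertices in $K$. Let $T$ be the set of their
  vertices outside $K$. Suppose that
  \begin{itemize}
  \item each $b_i$ has exactly one neighbor in $T$, and this neighbor is
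    not $v$;
  \item some path $F$ of $G$ from $b_1$ to $b_2$ avoids $T\cup\{b_3\}$,
    has no edge inside $K$, and has its interior anticomplete to $T$.
  \end{itemize}
  Then some frame has a clean end. Moreover, $Q_1,Q_2,Q_3$ are not the
  three paths of a pyramid contained in $G$.
\end{lemma}

\begin{proof}
  We use induction on the length of $F$. The second vertex of $F$ is not
  in $K$. Since $G\sm K$ is connected, it has a shortest path $R$ from
  that vertex to a vertex $r$ with a neighbor in $T$. Let $S$ be the
  component of $G[(R\cup F)\sm K]$ that includes $R$. Then $S$ is
  disjoint from $T$, and $r$ is its only vertex with a neighbor in $T$.

  Choose a neighbor $w\in T$ of $r$, if possible so that $L=K(rw)$
  contains one of $b_1,b_2,b_3$. If $L$ is on some $Q_j$, let
  $Q=vQ_jLr$. Otherwise choose $j$ such that $w$ is on $Q_j$, and let
  $Q=vQ_jwLr$. In both cases $Q$ avoids $b_j$.

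  We shall replace $Q_j$ by $Q\cup R'$, where $R'$ is a chordless path
  of $G[S\cup\{e\}]$ from $r$ to a vertex $e\neq b_j$ of
  $K\cap(F\cup\{b_3\})$. No clique of such a path meets $T$. Indeed,
  this could only happen if $R'=rb_i$ for some $i\neq j$ and $r$ were
  adjacent to the neighbor of $b_i$ in $T$, and then the choice of $w$
  would give $j=i$. All the cliques of $Q,Q_1,Q_2,Q_3$ meet $T$, so $R'$
  uses none of them.

  \medskip\noindent{\bf Case 1.} Some $b_i$ with $i\neq j$ has a
  neighbor in $S$.

  \smallskip\noindent Choose $i\neq j$ and a path $R'$ ending at $b_i$,
  with $R'$ as short as possible. Let $h$ be the third index. By this
  choice and~\eqref{e:one}, $b_h$ has no neighbor in $R'\sm b_i$. The
  paths $Q_i$, $Q\cup R'$ and $b_iKb_hQ_hv$ form a frame with ends
  $b_i,v$. The end $b_i$ is clean, since it has one neighbor in $T$, one
  on $R'$, and otherwise only $b_h$.

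  \medskip\noindent{\bf Case 2.} No $b_i$ with $i\neq j$ has a neighbor
  in $S$.

  \smallskip\noindent Then $j=1$, because $b_1$ has a neighbor in $S$.
  Let $e$ be the last vertex of $F$ with a neighbor in $S$. It is an
  interior vertex of $F$, since the second vertex of $F$ is in $S$. No
  vertex of $eFb_2$ is in $S$, since its successor would have a neighbor
  in $S$. In particular $e\notin S$, and so $e\in K$. Take a path $R'$
  ending at $e$, and replace $b_1$, $Q_1$ and $F$ by $e$, $Q\cup R'$ and
  $eFb_2$. The new set $T$ is included in $T\cup S$. The vertex $e$ has
  no neighbor in the old set $T$, and neither $b_3$ nor a vertex of $F$
  after $e$ has a neighbor in $S$. So the hypotheses hold again, and
  induction gives a frame with a clean end.

  \medskip Finally, suppose that $Q_1,Q_2,Q_3$ are the paths of a
  pyramid contained in $G$. By Lemma~\ref{l:hole}, the neighbors of $r$
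  in the pyramid form a clique, which is $\{w\}$ or an edge of $Q_j$.
  Hence $r$ has exactly one neighbor on the union of $Q$ and the two
  paths other than $Q_j$. It follows that in Case~1 the vertices of the
  frame induce a theta, and that in Case~2 the new paths are again those
  of a pyramid contained in $G$. The former contradicts
  $G\in\mathcal C$, and the latter contradicts the induction hypothesis.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:frame}}

\begin{lemma}\label{l:clean}
  No frame has a clean end.
\end{lemma}

\begin{proof}
  Suppose that $\Theta$ is a frame with ends $u,v$, where $v$ is clean.
  We may assume that $\Theta$ is $v$-minimal, since $v$ stays clean when
  $V_\Theta$ shrinks. The three neighbors $a_1,a_2,a_3$ of $v$ in
  $V_\Theta$ are pairwise non-adjacent. So by Lemma~\ref{l:pyramid}, the
  connected set $S=V_\Theta\sm N[v]$ includes a triangle.

  Let $L$ be a maximal clique with three vertices in $S$. At most two
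  edges of $\Theta$ are incident with $L$, so for one of these vertices,
  say $p$, the edge $pL$ is not in $\Theta$. By
  Lemma~\ref{l:minimal}(ii) the other two are in $N[u]$, and so $u\in L$
  by~\eqref{e:one}. Thus every such clique is a hub at $u$. Fix one of
  them, $K$, with the notation for hubs, and move $u$ to a vertex
  $x\in (K\cap S)\sm\{u,b_3\}$. The same argument shows that every such
  clique $L$ also contains $x$, and therefore equals $K$. Hence all
  triangles of $S$ are in $K$.

  At most one $b_i$ is adjacent to $v$, by~\eqref{e:one}. So the set
  $(T\cup\{b_1,b_2,b_3\})\sm N[v]$ is connected, and each $a_i$ has a
  neighbor in it. Lemma~\ref{l:pyramid} gives a pyramid with apex $v$ in
  $G[T\cup\{b_1,b_2,b_3\}]$ whose triangle is in $S$. This triangle must
  be $b_1b_2b_3$, so no $b_i$ is adjacent to $v$. By Lemma~\ref{l:hub},
  this pyramid and the path $F$ satisfy the hypotheses of
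  Lemma~\ref{l:ear}, contrary to the last assertion of that lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:frame}]
  Suppose that there is a frame. Choose one, $\Theta$, with $|V_\Theta|$
  minimum, and let $u,v$ be its ends. An edge $pq$ of $G[V_\Theta]$ is a
  \emph{chord} if the path $p\,K(pq)\,q$ is not included in $\Theta$.

  \medskip\noindent(1) {\it If $pq$ is a chord, then $p\in N[v]$ or
    $q\in N[u]$.}

  \smallskip\noindent Let $L=K(pq)$. If $pL$ is not in $\Theta$, this is
  Lemma~\ref{l:minimal}(ii). If $qL$ is not in $\Theta$, it is the same
  lemma with $u,v$ exchanged and $p,q$ exchanged. This proves~(1).

  \medskip\noindent(2) {\it Every hub at $u$ or $v$ contains a vertex of
    $V_\Theta$ adjacent to both $u$ and $v$.}

  \smallskip\noindent Suppose that a hub $K$, say at $u$, does not. Then
  no $b_i$ is adjacent to $v$. If some $b_i$ has two neighbors in $T$,
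  then $b_iq$ is a chord for one of them, $q$. Move $u$ to a vertex
  $x\in\{b_1,b_2\}\sm\{b_i\}$. The edge $b_iq$ is still a chord, while
  $b_i\notin N[v]$ and, by~\eqref{e:one}, $q\notin N[x]$. This
  contradicts~(1) for the new frame. So each $b_i$ has exactly one
  neighbor in $T$. Lemmas~\ref{l:hub} and~\ref{l:ear} now give a frame
  with a clean end, contrary to Lemma~\ref{l:clean}. This proves~(2).

  \medskip By Lemma~\ref{l:clean} there is a hub. So by~(2), $u$ and $v$
  have a common neighbor $c\in V_\Theta$, say on $P_1$. By
  Lemma~\ref{l:square} they have no other. Thus the only possible hubs
  are $K=K(uc)$ and $K'=K(vc)$. Let $pq$ be a chord not incident with
  $c$. Applying~(1) to $pq$ and to $qp$ shows that $p,q\in N[u]$ or
  $p,q\in N[v]$. So $K(pq)$ is a hub, and $pq$ lies in $K$ or in $K'$.

  For $i=2,3$, view $P_i$ as a path of $G$, and let $P_i'$ be a subpath
  from $K$ to $K'$ with no interior vertex in $K\cup K'$.
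  By~\eqref{e:one}, the sets $K\sm\{c\}$ and $K'\sm\{c\}$ are disjoint
  and anticomplete. Therefore $P_2'\cup P_3'$ induces a hole. The ends
  of $P_2'$ are non-adjacent neighbors of $c$ on this hole, contrary to
  Lemma~\ref{l:hole}.
\end{proof}

\section{Induced disjoint paths}\label{s:paths}

In this section the constants in $\Oh(\cdot)$ depend on $k$. We allow
$s_i=t_i$, and we count terminals with multiplicity, so that there are
always $2k$ of them. An instance in which two pairs share a vertex is
rejected at once. The paths of a solution will be taken chordless. Then
a clique meets at most one of them, in one vertex or in two consecutive
vertices.

\subsection{Eliminating clique cutsets}

\begin{theorem}[Tarjan \cite{tarjan}]\label{t:tarjan}
  In time $\Oh(n^3)$ one can find a clique cutset of a graph or decide
  that there is none.
\end{theorem}

The next reduction and its two cases are from~\cite{p4}. We reach these
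cases by a greedy procedure instead of a decomposition tree.

\begin{lemma}\label{l:cliques}
  If $k$-\textsc{Induced Disjoint Paths} can be solved on $\mathcal D$
  in time $\Oh(n^5)$ for every fixed $k$, then it can be solved on
  $\mathcal C$ in time $\Oh(n^{2k+5})$.
\end{lemma}

\begin{proof}
  We use induction on $k$. We maintain a set $A$, initially $V(G)$, such
  that for every component $C$ of $G\sm A$, the set $N(C)$ is a clique
  and $C$ has at most one terminal. Suppose that $G[A]$ has a clique
  cutset $K$. Since each $N(C)$ is a clique, a split of $G[A]$ for $K$
  extends to a split $(L,K,R)$ of $G$. If $L$ or $R$ has at most one
  terminal, we remove that side from $A$, which preserves the property
  of $A$, and repeat. After $\Oh(n^4)$ time we are in one of two cases.

  \medskip\noindent{\bf Case 1.} $G[A]$ has no clique cutset.

  \smallskip\noindent Replace each terminal that lies in a component $C$
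  of $G\sm A$ by a vertex of $N(C)$, in all possible ways. This gives at
  most $n^{2k}$ instances on $G[A]\in\mathcal D$, and we solve them all.
  A chordless path cannot leave $A$ and return to it, so a solution in
  $G$ restricts to a solution of one of these instances. Conversely, a
  solution of one of them extends to the original terminals through the
  components $C$. Indeed, if a path ends in the clique $N(C)$, then no
  other path meets $N(C)$.

  \medskip\noindent{\bf Case 2.} We have a split $(L,K,R)$ of $G$ with
  at least two terminals in each of $L$ and $R$.

  \smallskip\noindent Suppose first that some pair has a terminal on
  each side, say $s_1\in L$ and $t_1\in R$. Then $P_1$ must meet $K$. So
  we reject unless every other pair lies within $L$ or within $R$, in
  which case each side has such a pair. We try all choices for the first
  vertex $x$ and the last vertex $y$ of $P_1$ in $K$. If $x\neq y$, we
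  delete the neighbors of $y$ from $L$ and those of $x$ from $R$, and we
  discard the choice if a terminal is deleted. There remain two
  independent instances. One is on $G[L\cup\{x\}]$, with $(s_1,x)$ and
  the pairs in $L$. The other is on $G[R\cup\{y\}]$, with $(y,t_1)$ and
  the pairs in $R$.

  Suppose now that no pair has a terminal on each side. Then every path
  of a solution avoids $L$ or $R$. We try all choices for the set $Z$ of
  at most two vertices of $K$ used by the solution, and for a side, say
  $R$, avoided by the path through $Z$, if there is one. The solution
  then lies in the union of the anticomplete sets $L\cup Z$ and
  $R\sm N(Z)$. We discard the choice unless every pair lies within one
  of these sets. Again there remain two independent instances.

  Either way we solve $\Oh(n^2)$ instances on induced subgraphs of $G$,
  each with at most $k-1$ pairs. By induction this takes time
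  $\Oh(n^2\cdot n^{2(k-1)+5})=\Oh(n^{2k+5})$. Case~2 does not occur when
  $k=1$.
\end{proof}

\subsection{Graphs with no clique cutset}

A \emph{tree decomposition} of a graph is a tree of sets of nodes,
called \emph{bags}, such that every edge lies in a bag and the bags
containing any given node form a nonempty subtree. We use the
decomposition into triconnected components in the following form (see
also~\cite[Section~1]{grohe}).

\begin{theorem}[Hopcroft and Tarjan \cite{ht}]\label{t:ht}
  For any graph $H$ one can compute in linear time a tree decomposition
  in which neighboring bags share at most two nodes, and any two nodes
  in a bag of size at least four are joined by three internally disjoint
  paths of $H$.
\end{theorem}

We also use the linkage algorithm in its version for connected subgraphs
(see also~\cite[Section~1]{kmpsl}).

\begin{theorem}[Robertson and Seymour \cite{rs}]\label{t:rs}
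  Fix an integer $\ell$. Given a graph $J$ and disjoint sets
  $Z_1,\dots,Z_p\subseteq V(J)$ of total size at most $\ell$, one can
  decide in time $\Oh(|V(J)|^3)$ whether $J$ has pairwise disjoint
  connected subgraphs $J_1,\dots,J_p$ with $Z_i\subseteq V(J_i)$ for
  all~$i$.
\end{theorem}

\begin{theorem}\label{t:D}
  For every fixed $k$, the problem $k$-\textsc{Induced Disjoint Paths}
  can be solved on $\mathcal D$ in time $\Oh(n^5)$.
\end{theorem}

\begin{proof}
  Let $G\in\mathcal D$, and let $W$ be the set of terminals. The clique
  $K(xy)$ consists of $x$, $y$ and their common neighbors, and distinct
  maximal cliques share no edge. So the incidence graph $B$ has size
  $\Oh(n^2)$ and can be built in time $\Oh(n^3)$. Apply
  Theorem~\ref{t:ht} to $B$, and root the tree. By
  Theorem~\ref{t:frame}, the vertices of $G$ in a bag of size at least
  four form a clique. Hence \emph{every bag includes only $\Oh(n^2)$
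  triangle-free sets of vertices}.

  \medskip\noindent{\bf Tables.} For a subgraph $H$ of $B$ and a set
  $U\subseteq V(G)$, let $H|U$ be obtained from $H$ by deleting the
  vertices outside $U$. Clique nodes are never deleted. Given a set $Z$
  of nodes of $H$, the components of $H|U$ partition the surviving nodes
  of $Z$. We call this partition the \emph{trace} of $U$. A \emph{table}
  for $(H,Z)$ is any set of traces that includes the traces of all
  triangle-free sets $U$.

  Two vertices of $U$ are connected in $B|U$ if and only if they are
  connected in $G[U]$. Also, the vertex set of a solution is
  triangle-free. So, given any table for $(B,W)$, the instance has a
  solution if and only if the partition
  $\{\{s_1,t_1\},\dots,\{s_k,t_k\}\}$ is in that table.

  Tables can be glued. Suppose that we have tables for $(H_1,Z_1)$ and
  $(H_2,Z_2)$, where all common nodes of $H_1$ and $H_2$ are in
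  $Z_1\cap Z_2$, and let $Z\subseteq Z_1\cup Z_2$. For each pair of
  traces, one from each table, in which the same common nodes survive,
  merge the classes that intersect and restrict the result to $Z$. This
  gives a table for $(H_1\cup H_2,Z)$, in constant time if $|Z_1|$ and
  $|Z_2|$ are bounded.

  \medskip\noindent{\bf The recursion.} For a bag $\beta$, let $B_\beta$
  be the subgraph of $B$ induced by $\beta$ and its descendants. Let
  $A_\beta$ be the intersection of $\beta$ with its parent (empty for
  the root), and let $Z_\beta$ consist of $A_\beta$ and the terminals in
  $B_\beta$. Call $\beta$ \emph{heavy} if it is the root or
  $B_\beta\sm A_\beta$ has a terminal, and \emph{light} otherwise. The
  heavy bags form a subtree, and each has at most $2k$ heavy children.
  We compute a table for $(B_\beta,Z_\beta)$ for every heavy bag
  $\beta$, from the leaves up. At the root this is a table for $(B,W)$.

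  Let $\beta$ be heavy. Let $H_\beta$ be the union of $B[\beta]$ and the
  graphs $B_\gamma$ for the light children $\gamma$ of $\beta$. Let $Z$
  be the union of $Z_\beta\cap\beta$ and the sets $A_\gamma$ for the
  heavy children $\gamma$. Then $Z\subseteq\beta$ and $|Z|\leq 6k+2$. It
  suffices to find a table for $(H_\beta,Z)$, and then to glue to it the
  tables of the heavy children.

  \medskip\noindent{\bf One bag.} For each triangle-free set $U_0$ of
  vertices in $\beta$, we find the traces on $Z$ of all sets $U$ with
  $U\cap\beta=U_0$. Let $J$ be the multigraph whose nodes are the
  components of $H_\beta|U_0$, with the following edges. Suppose that
  $\gamma$ is a light child, and that $A_\gamma$ consists of two nodes
  that are connected in $B_\gamma$ and lie in distinct components of
  $H_\beta|U_0$. Then $\gamma$ contributes an edge between these two
  components.

  The vertices of $U$ in $B_\gamma\sm A_\gamma$ can affect the trace
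  only by connecting the two nodes of $A_\gamma$. If $\gamma$
  contributes an edge, we can make or omit this connection,
  independently of the other children, by putting all or none of the
  vertices of $B_\gamma\sm A_\gamma$ in $U$. So the traces that we seek
  are the partitions given by the components of spanning subgraphs of
  $J$. A partition of the surviving nodes of $Z$ arises in this way if
  and only if $J$ has pairwise disjoint connected subgraphs, one for
  each class, each including the nodes of $J$ that meet its class. There
  are boundedly many partitions, and we test each of them by
  Theorem~\ref{t:rs}.

  \medskip\noindent{\bf Running time.} Let $h_\beta$ be the size of
  $H_\beta$, and $d_\beta$ the number of vertices of $G$ in
  $H_\beta\sm\beta$. A child $\gamma$ that contributes an edge has a
  vertex in $B_\gamma\sm A_\gamma$, so $J$ has at most $d_\beta$ edges.
  Its isolated nodes that do not meet $Z$ can be discarded. Each set
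  $U_0$ therefore takes time $\Oh(1+h_\beta+d_\beta^3)$. There are
  $\Oh(n^2)$ bags. The graphs $H_\beta$ of heavy bags overlap only in
  the sets $A_\beta$, and the graphs $H_\beta\sm\beta$ are pairwise
  disjoint. So $\sum h_\beta=\Oh(n^2)$ and $\sum d_\beta\leq n$, and the
  total time is $\Oh(n^2(n^2+n^3))=\Oh(n^5)$.
\end{proof}

\subsection{The algorithm on $\mathcal C$}

Lemma~\ref{l:cliques} and Theorem~\ref{t:D} together give the main
theorem of~\cite{p4}, with $2k+5$ in place of $2k+6$.

\begin{theorem}\label{t:main}
  For every fixed $k$, the following task can be carried out in the
  stated time.
  \begin{description}
  \item[Input:] A (theta, wheel)-free graph $G$ and pairs
    $(s_1,t_1),\dots,(s_k,t_k)$ of its vertices.
  \item[Output:] Whether $G$ has pairwise disjoint and pairwise
    anticomplete paths $P_1,\dots,P_k$, where $P_i$ joins $s_i$ to
    $t_i$.
  \item[Running time:] $\Oh(n^{2k+5})$.
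  \end{description}
\end{theorem}

The algorithms of~\cite{p4} for $k$-\textsc{in-a-Path},
$k$-\textsc{in-a-Tree} and $H$-\textsc{Induced Topological Minor} on
$\mathcal C$ are reductions to this problem. So they too no longer
depend on the decomposition theorem.

\end{document}
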